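\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}

\title{Sharp stable ranges for the cohomology of\\ pure mapping class groups as FI-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rational cohomology $H^i(\M_{g,n})$ is representation stable for $n\geq\max(i,\,3i+1-2g)$, and that its dimension is a polynomial in $n$ of degree at most $\max(\lfloor i/2\rfloor,\,\lceil 3i/2\rceil-g,\,2i-2g)$. The same holds for pure mapping class groups of surfaces with boundary. In every genus we determine the exact degree and the exact onset of stability for all even $i\leq g$, all odd $i>g$ and all $i>2g$. The middle term of the bound is realized by unstable classes of odd degree, which we construct from the Johnson homomorphism.
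\end{abstract}

\section{Introduction}

This paper concerns two of the families of FI-modules studied by Jim\'enez Rolland in \cite{JR15}. Homology and cohomology are rational throughout.

\begin{itemize}
\item[{\bf (1)}] The cohomology of the moduli space $\M_{g,n}$ of smooth $n$-pointed curves of genus $g\geq2$.
\item[{\bf (2)}] The cohomology of the pure mapping class group $\PMod^n_{g,r}$ of an oriented surface $\Sigma_{g,r}$ of genus $g\geq0$, with $n$ marked points and $r\geq1$ boundary components fixed pointwise.
\end{itemize}

Since $H^*(\M_{g,n})=H^*(\PMod^n_{g,0})$, we treat (1) as the case $r=0$. We always assume that $r\geq1$ or $g\geq2$, and we write $V^i_{g,r}$ for the FI-module $\mathbf n\mapsto H^i(\PMod^n_{g,r})$.

The main theorem of \cite{JR15} gives uniform representation stability of $V^i_{g,r}$ for $n\geq 6i$, and for $n\geq4i$ if $r>0$. It also bounds the degree of the character polynomial by $2i$ and the length of the representations by $2i+1$. These bounds do not involve the genus. We show that the true behaviour has three regimes, according to the size of $i$ relative to $g$.

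\subsection{Main Results}

Put
$$D=D(g,i):=\max\big(\lfloor i/2\rfloor,\ \lceil 3i/2\rceil-g,\ 2i-2g\big),\qquad N=N(g,i):=D+\min(D,i+1).$$
Table 1 lists these numbers. In all cases $N\leq\max(i,\,3i+1-2g)$.

\begin{table}[htbp]
\caption{The three regimes}
\centering\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Degrees & $D$ & $N$ & Shown to be exact for\\ \hline
$i<g$ & $\lfloor i/2\rfloor$ & $2\lfloor i/2\rfloor$ & $i$ even\\
$g\leq i\leq 2g$ & $\lceil 3i/2\rceil-g$ & $2\lceil 3i/2\rceil-2g$ & $i>g$ odd, or $i=g$ even\\
$i>2g$ & $2i-2g$ & $3i+1-2g$ & all $i$\\ \hline
\end{tabular}
\end{table}

\begin{theo}\label{MAIN}
For every $i\geq0$ the following hold.
\begin{itemize}
\item[{\bf i)}] The sequence $H^i(\PMod^n_{g,r})$ is uniformly representation stable, in the sense of \cite{CF}, for $n\geq N$.
\item[{\bf ii)}] The dimension of $H^i(\PMod^n_{g,r})^{S_n}$ is constant for $n\geq\min(D,i+1)$.
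\item[{\bf iii)}] For all $n\geq0$, the character of $H^i(\PMod^n_{g,r})$ is given by one character polynomial, of degree at most $D$. In particular $b_i(\PMod^n_{g,r})$ is a polynomial in $n$ of degree at most $D$.
\item[{\bf iv)}] The length of $H^i(\PMod^n_{g,r})$ is at most $1+\min(D,i)$.
\end{itemize}
\end{theo}

\begin{theo}\label{SHARP}
Suppose that $i\leq g$ is even, or that $i>g$ is odd, or that $i>2g$. Then representation stability begins exactly at $n=N$, and the polynomial $b_i(\PMod^n_{g,r})$ has degree exactly $D$. If moreover $i\leq2g+1$, the range in Theorem \ref{MAIN}(ii) is exact too. If $i>2g$, the length is at least $i-2g+1$ for large $n$.
\end{theo}

For instance, $b_{15}(\M_{10,n})$ has degree exactly $13$ and $H^{15}(\M_{10,n})$ stabilizes exactly at $n=26$. The bounds of \cite{JR15} are $30$ and $90$. Both theorems follow from the next one, whose notation is recalled in Section \ref{PRE}.

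\begin{theo}\label{GEN}
There are $S_n$-representations $W^i_{g,r}(n)$ with $V^i_{g,r}\cong\bigoplus_nM(W^i_{g,r}(n))$. Each of their irreducible constituents $V_\lambda$ satisfies
\begin{equation}\label{ADM}
|\lambda|\leq D(g,i),\qquad \lambda_1\leq i+1,\qquad \ell(\lambda)\leq i.
\end{equation}
Furthermore, $W^i_{g,r}(D)$ contains
\begin{itemize}
\item[(a)] the trivial representation, if $i$ is even and $i\leq g$;
\item[(b)] the trivial representation, if $i$ is odd and $g<i\leq 2g+1$;
\item[(c)] the representation $V_{(i+1,1^{i-2g-1})}$, if $i>2g$.
\end{itemize}
\end{theo}

\noindent{\bf Remarks:}
\begin{itemize}
\item We know of no published improvement of the rational ranges of \cite{JR15} for general $g$ and $i$. The paper \cite{JR19} obtains integral statements, with larger constants, by the methods of \cite{CMNR}. Harer stability and \cite{Loo} give the first row of Table 1 for $i$ up to about $2g/3$.

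\item The closest sharp results concern configuration spaces. Hersh--Reiner \cite{HR} proved that $H^i(\Conf_n(\mathbb C))$ stabilizes exactly at $3i+1$, which is our case $(g,r)=(0,1)$. Pagaria \cite{Pag} proved that $b_i$ of the configuration spaces of an elliptic curve grows with degree $2i-2$. The hook classes in (c) are the analogues of his in genus $g$.

\item The classes in (b) lie in $H^{2k-1}(\M_{g,n})$ with $3k=g+1+n$. This is the numerology of Pixton's relations in codimension $k$ \cite{Pix}, among them those of Getzler for $(g,n)=(1,4)$ and of Belorousski--Pandharipande for $(2,3)$. We do not use these relations.

\item For odd $i\leq g$, and for even $i$ with $g<i\leq2g$, we prove only the upper bounds. They are not always attained, since $H^1(\M_{g,n})=0$. An exact answer would in particular decide which odd cohomology groups of degree at most $g$ vanish, and we cannot do that. However, one of $i$, $i-1$, $i-2$ is always covered by Theorem \ref{SHARP}. By Table 1, the polynomial $b_0+\dots+b_i$ therefore has degree between $D-2$ and $D$ for \emph{all} $g$ and $i$.

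\item We do not treat other coefficients, nor the remaining families in \cite{JR15}.
\end{itemize}

\noindent{\bf The approach.} Instead of bounding the generators of $V^i_{g,1}$ directly, we compare them with the generators in very large genus. The two agree in a range of degrees that grows with $n$ as well as with $g$ (Theorem \ref{COMP}). One ingredient is a twisted stability theorem in which each tensor factor of the coefficients costs only half a handle (Theorem \ref{TW}). We prove it by the method of Galatius--Kupers--Randal-Williams \cite{GKRW,GKRW2}, from their connectivity theorem. The twisted ranges of \cite{Bol,GKRW} lose more genus for each tensor factor, while the uniform range of \cite{MPPRW} has a smaller slope. The other ingredient is Kostant's theorem, applied to a part of Totaro's complex. That part is a sum of the Littlewood complexes of Sam--Snowden--Weyman \cite{SSW}.

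\subsection{Lengths and tautological classes}

The tautological part of $H^{2k}(\M_{g,n})$ has length at most $k+1$. It is suggested in \cite{JR15} that the gap between $k+1$ and $4k+1$ could be used to detect non-tautological classes. By Theorem \ref{MAIN}(iv) there is no gap when $2k\leq g$. By Theorem \ref{SHARP} there is one when $k>2g$ and $n$ is large.

\section{Preliminaries}\label{PRE}

\subsection{Free FI-modules}

Let $V_\lambda$ be the irreducible representation indexed by a partition $\lambda$ with $\ell(\lambda)$ rows, and put $V(\mu)_n=V_{(n-|\mu|,\mu)}$. The length of a representation is the largest number of rows among its constituents.

For an $S_m$-representation $W$, the FI-module $M(W)$ is given by $M(W)_S=\bigoplus_{A\subset S,\,|A|=m}W_A$. It is projective. We call a direct sum of such modules \emph{free}. For any FI-module $V$, let $H_0(V)(n)$ be the quotient of $V_n$ by the images of all $V_m$ with $m<n$. If $V$ is free, then $V\cong\bigoplus_n M(H_0(V)(n))$. Every FI\#-module is free in a natural way, and $H_0$ is exact on FI\#-modules \cite[Theorem 4.1.5]{CEF}. We define $W^i_{g,r}:=H_0(V^i_{g,r})$.

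\begin{proof}[Proof of Theorems \ref{MAIN} and \ref{SHARP} from Theorem \ref{GEN}]
By Pieri's rule, $M(V_\lambda)_n$ is the sum of those $V(\mu)_n$ for which $\lambda/\mu$ is a horizontal strip and $n\geq|\mu|+\lambda_1$. So its multiplicities never decrease with $n$, and they become constant exactly at $n=|\lambda|+\lambda_1$. Its length is at most $\ell(\lambda)+1$, with equality for large $n$. It has invariants exactly when $\ell(\lambda)\leq1$ and $n\geq|\lambda|$. Its character is a character polynomial of degree $|\lambda|$ for all $n\geq0$, and its dimension is $\binom n{|\lambda|}\dim V_\lambda$. Its structure maps are injective, and it is generated in degree $|\lambda|$.

Theorem \ref{MAIN} now follows from (\ref{ADM}). Theorem \ref{SHARP} follows because the partitions in (a), (b) and (c) have $|\lambda|=D$ and $|\lambda|+\lambda_1=N$.
\end{proof}

\subsection{Comparing spectral sequences}

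Call a map of graded vector spaces \emph{$i$-good} if it is surjective in degree $i$ and injective in degree $i+1$.

\begin{lemma}\label{GOOD}
An $i$-good map of cochain complexes is $i$-good on cohomology. A map of spectral sequences with finite filtrations that is $i$-good on some page, for the total degree, is $i$-good on the abutments.
\end{lemma}

\begin{proof}
Let $f$ be the map of complexes. If $f(c)$ is a cocycle of degree $i$, then $f(dc)=0$, and so $dc=0$. If $c$ has degree $i+1$ and $f(c)=dc'$, write $c'=f(c'')$; then $c=dc''$. This proves the first statement. The second follows, since surjectivity and injectivity pass from an associated graded map to the map itself.
\end{proof}

\section{Cohomology with coefficients in tensor powers}

Let $\Gamma_g=\PMod^0_{g,1}$ and $H_g=H^1(\Sigma_{g,1})$, with dual $H_g^\vee=H_1(\Sigma_{g,1})$. For $G\geq g$ we regard $\Sigma_{g,1}$ as the first $g$ handles of $\Sigma_{G,1}$. This gives restriction maps from genus $G$ to genus $g$.

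\subsection{A twisted stable range}

\begin{theo}\label{TW}
For $G\geq g\geq0$, the restriction $H^p(\Gamma_G;H_G^{\otimes a})\to H^p(\Gamma_g;H_g^{\otimes a})$ is injective if $3p+a\leq2g+1$, and surjective if $3p+a\leq2g-1$.
\end{theo}

Fix a finite-dimensional vector space $\V$. Put $A_g=\Sym(H_g^\vee\otimes\V)$ and
$$R_{g,a,p}=H_p\big(\Gamma_g;\Sym^a(H_g^\vee\otimes\V)\big).$$
Boundary connected sum makes $R$ a trigraded ring, commutative up to the signs given by $p$. Stabilization is multiplication by the generator $\sigma\in R_{1,0,0}$.

\begin{lemma}\label{MODEL}
The ring $R$ is the homology of a free graded-commutative algebra $\Lambda Q$ with a differential $\partial$ of tridegree $(0,0,-1)$. One can arrange that $\partial Q$ is decomposable, and that $Q$ is concentrated in tridegrees with $g\geq1$, $a\geq0$ and $p\geq g-1$.
\end{lemma}

\begin{proof}
The groups $\Gamma_g$ form a braided monoidal groupoid \cite[Section 3]{GKRW}. The braiding acts on $H_g^\vee\oplus H_h^\vee$ by exchanging the summands, so $g\mapsto A_g$ is a braided strong monoidal functor. Hence the chains $C_*(\Gamma_g;A_g)$, for $g\geq1$, form a nonunital $E_2$-algebra $\mathbf R$ graded by $(g,a)$; see \cite[Sections 17 and 19]{GKRW2}.

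The $E_1$-homology of $\mathbf R$ is the homology of its bar construction, shifted down by one \cite[Theorem 13.7]{GKRW2}. In genus $g$ the $k$-th term of the normalized bar construction is
$$\bigoplus_{g_1+\dots+g_k=g,\ g_j>0}C_*(\Gamma_{g_1}\times\dots\times\Gamma_{g_k};A_g)\ \simeq\ C_*\big(\Gamma_g;\Q[\mathcal S_{k-2}]\otimes A_g\big),$$
by Shapiro's lemma. Here $\mathcal S_{k-2}=\bigsqcup\Gamma_g/(\Gamma_{g_1}\times\dots\times\Gamma_{g_k})$, and $\mathcal S_\bullet$ is the augmented splitting complex. That complex is $(g-3)$-connected \cite[Theorem 3.4]{GKRW}. So the $E_1$-homology of $\mathbf R$ vanishes for $p<g-1$. Such a vanishing line passes from $E_1$-homology to $E_2$-homology \cite[Section 14]{GKRW2}.

The operad $E_2$ is formal over $\Q$ \cite{Tam}, and quasi-isomorphic operads over $\Q$ have equivalent homotopy theories of algebras \cite{Hin}. We may therefore replace $\mathbf R$ by a differential graded Gerstenhaber algebra. As it lies in genus $g\geq1$, it has a minimal model, which is freely generated by its $E_2$-homology. A free Gerstenhaber algebra is the free graded-commutative algebra on the space of iterated brackets of the generators. The bracket raises $p$ by one, so it preserves the inequality $p\geq g-1$. Finally, adjoin a unit and pass to a minimal model as a commutative algebra. This replaces the generating space by its homology under the linear part of the differential.
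\end{proof}

\begin{proof}[Proof of Theorem \ref{TW}]
Put $\epsilon=3p+a-2g=(g+a-3)+3(p-g+1)$. A generator with $\epsilon\leq0$ has $p=g-1$ and $g+a\leq3$. We examine the six possible tridegrees, using that $R_{1,1,0}=0$ and $R_{2,0,1}=H_1(\Gamma_2)=0$ \cite[Section 5.1]{FM}.

The tridegrees with $\epsilon<0$ are $(1,0,0)$, $(1,1,0)$ and $(2,0,1)$. In genus one $Q=R$, so $Q_{1,0,0}=\Q\sigma$ and $Q_{1,1,0}=0$. If $x\in Q_{2,0,1}$, then $\partial x\in\Q\sigma^2$. Since $\sigma^2\neq0$ in $R$, we get $\partial x=0$. Then $x$ is a boundary, hence decomposable, hence zero. Thus $\sigma$ is the only generator with $\epsilon<0$.

The tridegrees with $\epsilon=0$ are $(1,2,0)$, $(2,1,1)$ and $(3,0,2)$. Generators in the first are cycles. So are those in the second, because $(\Lambda Q)_{2,1,0}=\sigma Q_{1,1,0}=0$. If $x\in Q_{3,0,2}$, then $\partial x=\sigma^2t$ for some $t\in Q_{1,0,1}$. The cycle $\sigma t$ is a boundary $\partial u$, and we replace $x$ by $x-\sigma u$. So we may assume that all generators with $\epsilon=0$ are cycles.

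It follows that $\Lambda Q/(\sigma)$ vanishes for $\epsilon<0$, and that each of its elements with $\epsilon=0$ lifts to a cycle of $\Lambda Q$. Consider the long exact sequence of
$$0\to\Lambda Q\xrightarrow{\ \sigma\ }\Lambda Q\to\Lambda Q/(\sigma)\to0.$$
It shows that $\sigma\colon R_{h-1,a,p}\to R_{h,a,p}$ is surjective if $3p+a-2h<0$, and injective if $3(p+1)+a-2h\leq0$. For $\V=\Q^a$, the module $(H_h^\vee)^{\otimes a}$ is a natural direct summand of $\Sym^a(H_h^\vee\otimes\V)$. Take $h=g+1,\dots,G$ and dualize.
\end{proof}

\subsection{The first failure of injectivity}

The next relation comes from the vanishing of $\Lambda^{2g+2}H_g$, as do Morita's tautological relations \cite{Mor03}. We detect it on an abelian cycle.

\begin{prop}\label{REL}
Let $3p+n=2g+2$ with $n\geq p\geq0$, and let $G>g$. Then the restriction $H^p(\Gamma_G;\Lambda^nH_G)\to H^p(\Gamma_g;\Lambda^nH_g)$ is not injective.
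\end{prop}

\begin{proof}
We recall how the Johnson homomorphism extends to a cocycle on $\Gamma_G$ \cite{Mor93,Kaw}. Let $I$ be the augmentation ideal of $\Q\pi_1(\Sigma_{G,1})$. Choose free generators $x_k$ of the fundamental group, two for each handle. The extension
$$0\to(H_G^\vee)^{\otimes2}\to I/I^3\to H_G^\vee\to0$$
has the linear section $s\colon[x_k]\mapsto x_k-1$. The map $\phi\mapsto\phi s\phi^{-1}-s$ is a $1$-cocycle with values in $\Hom(H_G^\vee,(H_G^\vee)^{\otimes2})$, which the intersection form $\omega$ identifies with $(H_G^\vee)^{\otimes3}$. Let $\mu$ be its projection to $\Lambda^3H_G^\vee$.

Suppose that $\phi$ is supported on a boundary connected summand made of consecutive handles, with homology $P$. Then $\phi$ preserves the corresponding free factor and fixes the other generators, so $\mu(\phi)\in\Lambda^3P$. On the Torelli group, $\mu$ is a nonzero multiple of the Johnson homomorphism. In particular it is nonzero on the Torelli group of $\Sigma_{2,1}$ \cite{Joh}.

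Define $\rho\in H^p(\Gamma_G;\Lambda^nH_G)$ as the linear form
$$H_p(\Gamma_G;\Lambda^nH_G^\vee)\xrightarrow{\ \mu^p\cap\ }H_0(\Gamma_G;\Lambda^{2g+2}H_G^\vee)\xrightarrow{\ \omega^{g+1}\ }\Q.$$
Its restriction to genus $g$ factors through $\Lambda^{2g+2}H_g^\vee=0$. It remains to show that $\rho\neq0$.

Since $n\geq p$, we have $2p\leq g+1$. For $1\leq k\leq p$, let $P_k$ be the homology of the handles $2k-1$ and $2k$. Choose a Torelli element $\phi_k$ supported on these handles with $\mu(\phi_k)\neq0$, and choose $h_k\in P_k$ with $\mu(\phi_k)\wedge h_k\neq0$. Let $w$ be the wedge product of $h_1,\dots,h_p$ and of bases for the handles $2p+1,\dots,g+1$. Its degree is $p+2(g+1-2p)=n$. The $\phi_k$ commute and fix $w$, so they define a class $[\mathbb Z^p]\otimes w\in H_p(\Gamma_G;\Lambda^nH_G^\vee)$. Because $3$-forms anticommute, the value of $\rho$ on this class is
$$\pm p!\;\omega^{g+1}\big(\mu(\phi_1)\wedge\dots\wedge\mu(\phi_p)\wedge w\big).$$
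This is nonzero, since the argument is a volume element for the first $g+1$ handles.
\end{proof}

\section{A spectral sequence argument}

In this section and the next we take $r=1$, and write $W^i_g$ for $W^i_{g,1}$.\medskip

\noindent{\bf Setting:} Let $\Sigma$ be the interior of $\Sigma_{g,1}$, and let $\CC_g\to B\Gamma_g$ be the universal $\Sigma$-bundle, with a trivialized collar. Let $\CC_g^n$ be its $n$-th fiber power and $F_g^n\subset\CC_g^n$ the fiberwise configuration space. Then $F_g^n\simeq B\PMod^n_{g,1}$.

We can forget points, and we can insert new points in the collar. Up to fiberwise homotopy, this makes the pairs $(\CC_g^n,F_g^n)$ a functor on FI\#, as in \cite[Section 6]{CEF} and \cite[Section 6.3]{JR15}. Their long exact sequences and Serre spectral sequences thus consist of FI\#-modules. In particular $V^i_{g,1}$ is free. Put $U^q_g=H_0\big(H^q(\Conf_\bullet\Sigma)\big)$. Applying $H_0$ gives a spectral sequence
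\begin{equation}\label{SERRE}
E_2^{p,q}=H^p\big(\Gamma_g;U_g^q(n)\big)\ \Longrightarrow\ W_g^{p+q}(n),
\end{equation}
compatible with restriction in the genus.

\subsection{Totaro's complex}

Totaro \cite{Tot} describes the $E_2$-page $T(n)$ of the Leray spectral sequence of $j\colon\Conf_n\Sigma\hookrightarrow\Sigma^n$. It is generated over $H^*(\Sigma^n)$ by classes $\gamma_{xy}=\gamma_{yx}$ of bidegree $(s,t)=(0,1)$. The differential sends $\gamma_{xy}$ to the class of the diagonal, which lies in $H_g\otimes H_g$ because $H^2(\Sigma)=0$.

Additively, $T(n)$ is a sum over set partitions of $[n]$ of tensor products over the blocks. Put $\mathcal A_k=H^{k-1}(\Conf_k\mathbb C)$. A block of size $k$ is of one of two kinds:
\begin{itemize}
\item \emph{plain}, contributing $\mathcal A_k$ in bidegree $(0,k-1)$;
\item \emph{labelled}, contributing $H_g\otimes\mathcal A_k$ in bidegree $(1,k-1)$.
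\end{itemize}
The differential splits one plain block into two labelled blocks. Let $K_g(n)\subset T(n)$ be spanned by the terms with no plain singleton. It is a subcomplex, and $T=\bigoplus_nM(K_g(n))$ as complexes of FI-modules. Let $K^+_g(n)$ be the quotient of $K_g(n)$ by its row $t=0$.

\begin{lemma}\label{FILT}
The $\Gamma_g\times S_n$-module $U^q_g(n)$ has a finite filtration with graded pieces $H(K_g(n))^{s,t}$, where $s+t=q$. The nonzero piece with smallest $t$ is a submodule. Likewise $H_0\big(H^{q+1}(\Sigma^\bullet,\Conf_\bullet\Sigma)\big)(n)$ has a filtration with graded pieces $H(K^+_g(n))^{s,t}$, where $s+t=q$. Both filtrations are compatible with restriction in the genus.
\end{lemma}

\begin{proof}
Realize $\Sigma$ as a projective curve with one point removed. Then $H^1(\Sigma)$ is pure of weight one, so $T(n)^{s,t}$ is pure of weight $s+2t$. As in the proof of \cite[Theorem 3]{Tot}, the differentials respect weights, and so all of them after $d_2$ vanish. The $E_\infty$-page is therefore $\bigoplus_nM(H(K_g(n)))$. It is projective, so $H_0$ is exact on the Leray filtration.

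The cohomology of the pair is the hypercohomology of $\tau_{\geq1}Rj_*\Q$, shifted by one. Its spectral sequence starts from $T(n)$ with the row $t=0$ deleted. The differentials after $d_2$ leave rows $t\geq3$, where the page agrees with the previous one. So they vanish too, and the same argument applies. All these constructions are natural for orientation-preserving open embeddings of surfaces.
\end{proof}

Grade the complex $C_g(n)=\bigoplus_pH^p(\Gamma_g;K_g(n))$ by the total degree $p+s+t$. Define $C^+_g(n)$ in the same way from $K_g^+(n)$, and put $Z^i_g=H_0\big(H^i(\CC_g^\bullet,F_g^\bullet)\big)$.

\begin{lemma}\label{PASS}
If $C_G(n)\to C_g(n)$ is $i$-good on cohomology, then $W_G^*(n)\to W_g^*(n)$ is $i$-good. If $C^+_G(n)\to C^+_g(n)$ is $(i-1)$-good on cohomology, then $Z_G^*(n)\to Z_g^*(n)$ is $i$-good. The same statements hold for $S_n$-invariants.
\end{lemma}

\begin{proof}
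The complex $K_g(n)$ consists of algebraic representations of $\mathrm{Sp}(H_g)$, which are semisimple. Hence $H(C_g(n))=\bigoplus_pH^p(\Gamma_g;H(K_g(n)))$, naturally in $g$. Lemma \ref{FILT} gives a spectral sequence from this to the $E_2$-page of (\ref{SERRE}). Apply Lemma \ref{GOOD} to it, and then to (\ref{SERRE}). The argument for the pair is identical, and taking invariants is exact.
\end{proof}

\subsection{Two constraints from representation theory}

Let $\V$ have basis $v_1,\dots,v_k$. For a sequence of $S_n$-representations $X(n)$, put $X[\V]=\bigoplus_n(X(n)\otimes\V^{\otimes n})_{S_n}$. If $k\geq\ell(\lambda)$, then $V_\lambda$ occurs in $X(|\lambda|)$ exactly when $X[\V]$ has a highest weight vector of weight $\lambda$. The algebra $K_g[\V]$ is the free graded-commutative algebra on the spaces $\mathcal A_m[\V]$ for $m\geq2$ and $H_g\otimes\mathcal A_m[\V]$ for $m\geq1$.

\begin{lemma}\label{ROWS}
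If $V_\lambda$ occurs in $K_g(n)$ in degree $q$, then $\lambda_1\leq q+1$ and $\ell(\lambda)\leq q$.
\end{lemma}

\begin{proof}
Over $\mathbb C$, the representation $\mathcal A_m$ is the sign representation tensored with the representation induced from a faithful character of the group generated by an $m$-cycle \cite{LS}. So it contains no trivial representation for $m\geq3$, and no sign representation for $m\geq2$.

By the first fact, $v_1$ occurs in each weight vector among the generators of $K_g[\V]$ at most as often as the degree of that generator. The only exception is $v_1v_1\in\mathcal A_2[\V]=\Sym^2\V$, which has degree one and squares to zero. Thus $\lambda_1\leq q+1$. By the second fact, the length of each block is at most its degree. The Littlewood--Richardson rule then gives $\ell(\lambda)\leq q$.
\end{proof}

Let $L_g(m)\subset K_g(m)$ be the subcomplex whose blocks are labelled singletons and plain pairs. Write $L_g(m)_j$ for the part with $j$ pairs. It is a sum of copies of $H_g^{\otimes(m-2j)}$ in degree $m-j$.

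\begin{lemma}\label{KOST}
Suppose that $H(L_g(m))_j\neq0$. If $j\geq1$, then $m-2j\geq g$. If $j\geq2$, then $m-2j\geq2g$.
\end{lemma}

\begin{proof}
Take $k\geq m$. We have $L_g[\V]=\Lambda(H_g\otimes\V)\otimes\Lambda(\Sym^2\V)$, and the differential is given by the symplectic form. This is the cochain complex of the nilradical $\mathfrak n$ of the stabilizer of an isotropic $k$-plane in $\mathfrak{sp}_{2k+2g}$. The roots of $\mathfrak n$ are $e_u\pm f_c$ and $e_u+e_v$, where $1\leq u\leq v\leq k$ and $1\leq c\leq g$.

By Kostant's theorem \cite[Theorem 5.14]{Kos}, $H^*(\mathfrak n)$ is generated under the Levi factor by monomials $\bigwedge_{\alpha\in\Phi}\xi_\alpha$. Here the $\xi_\alpha$ are dual to the root vectors, and $\Phi$ runs over the inversion sets of Weyl group elements that consist of roots of $\mathfrak n$. If a sum of two positive roots lies in an inversion set, then so does one of the two.

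A monomial contributing to $H(L_g(m))_j$ has $j$ roots $e_u+e_v$ and $m-2j$ roots $e_u\pm f_c$. Suppose that $\Phi$ contains $e_u+e_v$ with $u\neq v$. Then it meets each of the $2g$ disjoint pairs $\{e_u\pm f_c,\,e_v\mp f_c\}$. Suppose instead that $\Phi$ contains $2e_u$. Then it meets each of the $g$ pairs $\{e_u+f_c,\,e_u-f_c\}$, and these pairs are disjoint for different $u$. Both assertions follow.
\end{proof}

\subsection{Comparison with large genus}

\begin{theo}\label{COMP}
Let $G>\max(g,n)$. Suppose that
$$3i\leq2g+2n-2\qquad\text{and}\qquad2i\leq2g+n-1.$$
Then $W^i_G(n)\to W^i_g(n)$ is surjective, and $W^{i+1}_G(n)\to W^{i+1}_g(n)$ is injective.
\end{theo}

\begin{proof}
Filter $K_g(n)$ by the number of plain blocks of size at least three. On the associated graded complex, the differential only splits plain pairs. That complex is therefore a direct sum of complexes $L_g(m)\otimes B_g$. Here $B_g$ comes from a partition of the other $n-m$ points into labelled blocks of size at least two and plain blocks of size at least three. If $b$ of these blocks are labelled, then $B_g$ is a sum of copies of $H_g^{\otimes b}$ in a single degree $e$. Checking one block at a time, we find that
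$$3e\geq2(n-m)+b\qquad\text{and}\qquad2e\geq n-m.$$

The filtration is split as a filtration of $\Gamma_g$-modules, so it induces one on $C_g(n)$. By Lemmas \ref{GOOD} and \ref{PASS}, it is enough to fix $p$, $m$ and $B$, and to show that restriction is $i$-good on the cohomology of the complex with terms
$$J_j(g)=H^p\big(\Gamma_g;L_g(m)_j\otimes B_g\big).$$
Put $d=p+m+e$. Then $J_j$ has total degree $d-j$, and its coefficients are sums of tensor powers of exponent $m-2j+b$. The inequalities above give
\begin{equation}\label{INEQ}
3p+m+b\leq3d-2n\qquad\text{and}\qquad m-2j\leq2(d-j)-n.
\end{equation}

\emph{Case $d\leq i$.} There is nothing in degree $i+1$. Degree $i$ occurs only for $d=i$ and $j=0$. Then $3p+m+b\leq2g-2$, so restriction is surjective on $J_0$ by Theorem \ref{TW}.

\emph{Case $d=i+1$.} Now $3p+m+b\leq2g+1$. By Theorem \ref{TW}, restriction is injective on $J_0$, which has degree $i+1$. It is surjective on $J_1$, which has degree $i$, because the exponent there is smaller by two.

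In these two cases the map of complexes is $i$-good, and Lemma \ref{GOOD} applies.

\emph{Case $d\geq i+2$.} By semisimplicity, the cohomology at $J_j(g)$ is $H^p(\Gamma_g;H(L_g(m))_j\otimes B_g)$. In degree $i$ we have $j\geq2$, and $m-2j\leq2i-n<2g$ by (\ref{INEQ}). So the target vanishes by Lemma \ref{KOST}. In degree $i+1$ we have $j\geq1$ and $m-2j<G$. So the source vanishes by the same lemma.
\end{proof}

\section{The generators (part I): one boundary component}

We prove Theorem \ref{GEN} for $r=1$. Take $G$ large compared with $g$, $i$ and $n$. In degrees at most $i+1$ we then have
$$H^*(\PMod^n_{G,1})=H^*(\Gamma_G)[\psi_1,\dots,\psi_n],$$
where $\psi_x$ is the Euler class at the $x$-th marked point \cite{Loo,BT}. In these degrees $W_G^*(n)$ is identified with the multiples of $\psi_1\cdots\psi_n$. Hence
\begin{equation}\label{STABLE}
W_G^d(n)=0\ \text{ if }d<2n,\qquad W_G^d(n)=\Q\,\psi_1\cdots\psi_n\ \text{ if }d=2n\qquad(d\leq i+1).
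\end{equation}

\subsection{Upper bounds}

Let $n>D(g,i)$. Then $2n>i$, $2n\geq3i+2-2g$ and $n\geq2i+1-2g$. By Theorem \ref{COMP} and (\ref{STABLE}), $W_g^i(n)=0$. By (\ref{SERRE}) and Lemma \ref{FILT}, every constituent of $W_g^i(n)$, for any $n$, occurs in $K_g(n)$ in a degree $q\leq i$. So Lemma \ref{ROWS} gives the other two inequalities in (\ref{ADM}).

\subsection{Even degrees up to $g$}

Let $i\leq g$ be even and $n=i/2$. The hypotheses of Theorem \ref{COMP} hold with $i-1$ in place of $i$. Hence the invariant class $\psi_1\cdots\psi_n$ is nonzero in $W_g^i(n)$. This proves (a).

\subsection{Odd degrees between $g$ and $2g+1$}

Let $i$ be odd with $g<i\leq2g+1$. Put $n=D=(3i+1)/2-g$ and $p=i+1-n$. Then
$$3p+n=2g+2,\qquad p\geq0,\qquad i+1<2n,$$
and the last inequality says that $n>p$. In this subsection all groups are evaluated at $n$ and replaced by their $S_n$-invariants. Put $Y_g^d=H_0(H^d(\CC_g^\bullet))$. The pair $(\CC^\bullet_g,F^\bullet_g)$ gives an exact sequence
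\begin{equation}\label{PAIR}
W_g^i\to Z_g^{i+1}\to Y_g^{i+1}\to W_g^{i+1}.
\end{equation}
The representation $H_0(H^*(\Sigma^\bullet))(n)$ is $H_g^{\otimes n}$, placed in degree $n$, and its invariants are $\Lambda^nH_g$. So $Y_g^{i+1}=H^p(\Gamma_g;\Lambda^nH_g)$.

We claim that $Z_G^{i+1}\to Z_g^{i+1}$ is injective. The invariants of $K_g(n)$ are computed by taking $\dim\V=1$. Since $\mathcal A_m$ has no invariants for $m\geq3$, they form the sum of the spaces
$$\Lambda^aH_g\otimes\Sym^bH_g\qquad\text{with }a+2b+2c=n,\quad c\in\{0,1\},$$
placed in degree $q=a+2b+c$. Here $c$ is the number of plain pairs. Such a space is a natural summand of $H_g^{\otimes(a+b)}$, and $a+b\leq3q-2n+1$. A term $H^{p'}(\Gamma_g;\Lambda^aH_g\otimes\Sym^bH_g)$ of total degree $d$ therefore satisfies
$$3p'+a+b\leq3d-2n+1.$$
The right side equals $2g$ for $d=i$, and $2g-3$ for $d=i-1$. By Theorem \ref{TW}, restriction is $(i-1)$-good on the invariants of $C^+(n)$. The claim follows from Lemmas \ref{GOOD} and \ref{PASS}.

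By Proposition \ref{REL}, there is a nonzero $\rho\in Y_G^{i+1}$ that restricts to zero in genus $g$. By (\ref{STABLE}) we have $W_G^{i+1}=0$, so $\rho$ lifts to a nonzero element of $Z_G^{i+1}$. The restriction of this lift to $Z_g^{i+1}$ is nonzero by the claim, and it maps to zero in $Y_g^{i+1}$. Exactness of (\ref{PAIR}) now shows that $W_g^i\neq0$. This proves (b).

\subsection{Degrees above $2g$}

Let $i=2g+j$ with $j\geq1$, so that $n=D=2g+2j$. Let $\lambda=(i+1,1^{j-1})$, let $\dim\V\geq j$, and let $h_1,\dots,h_{2g}$ be a basis of $H_g$. Consider
$$\xi=\bigwedge_{c=1}^{2g}(h_c\otimes v_1)\ \wedge\ \bigwedge_{l=1}^{j}(v_1v_l)\ \in\ L_g[\V].$$
It has degree $i$ and is $\Gamma_g$-invariant. It has weight $\lambda$, and it is a highest weight vector, because each raising operator either kills it or repeats a factor. Every term of $d(v_1v_l)$ has a factor in $H_g\otimes v_1$, so $\xi$ is a cocycle. It is not a coboundary in $K_g[\V]$, since $V_\lambda$ does not occur in degree $i-1$ by Lemma \ref{ROWS}.

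Every term of $K_g(n)$ of degree $i$ has $n-i=j$ plain blocks, each of size at least two. It therefore has $t\geq j$, while $\xi$ has $t=j$. By Lemma \ref{FILT}, the class of $\xi$ lies in a submodule of $U^i_g$. So $V_\lambda$ occurs in the term $E_2^{0,i}$ of (\ref{SERRE}). The differentials leaving this term land in rows $q<i$, where $V_\lambda$ does not occur, again by Lemma \ref{ROWS}. Hence $V_\lambda$ occurs in $W_g^i(n)$. This proves (c).

\section{The generators (part II): any number of boundary components}

\subsection{Freeness for closed surfaces}

For $r\geq1$, inserting points in a collar makes $V^i_{g,r}$ an FI\#-module \cite[Section 6.3]{JR15}, so it is free. For $r=0$ we use a transfer instead. Up to sign, it is the Becker--Gottlieb transfer of the universal punctured curve.

\begin{prop}\label{FREE}
For $g\geq2$ the FI-module $V=V^i_{g,0}$ is free.
\end{prop}

\begin{proof}
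We work with moduli stacks. Let $\pi\colon\CC\to\M_{g,S}$ be the universal curve, with sections $s_z$ for $z\in S$. Then $\M_{g,S\cup\{y\}}$ is the complement of the sections. Residues trivialize $\omega_\pi(\sum s_z)$ along the sections, so this bundle has a relative Chern class $k_S\in H^2(\CC,\bigcup s_z)$. We may regard $k_S$ as a class on $\M_{g,S\cup\{y\}}$ with fiberwise compact support. Define $t_y\colon V_{S\cup\{y\}}\to V_S$ by $t_y(v)=\pi_!(k_Sv)$.

Write $\iota_x$ for the FI-map that adds $x$, and $(y\mapsto x)$ for relabelling. For distinct $x,y\notin S$ we have
$$t_y\iota_y=2g-2+|S|\ \text{ on }V_S,\qquad t_y\iota_x=\iota_xt_y+(y\mapsto x)\ \text{ on }V_{S\cup\{y\}}.$$
The first formula is the degree of the line bundle on a fiber. For the second, note that $\iota_xv$ extends across $s_x$, and restricts there to $(y\mapsto x)v$. Moreover, the image of $k_{S\cup\{x\}}$ in $H^2(\CC,\bigcup_{z\in S}s_z)$ is $k_S+[s_x]$.

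Now let $A\subset S$ with $|A|=m<n=|S|$, let $w\in V_A$, and let $\iota_A^S\colon V_A\to V_S$ be the FI-map. Iterating the two formulas gives
\begin{equation}\label{TRANS}
t_y\iota_A^Sw=
\begin{cases}
(2g-3+n)\,\iota_A^{S-y}w&\text{if }y\in S-A,\\[2pt]
\iota_{A-y}^{S-y}t_yw+\sum_{x\in S-A}\iota_{(A-y)\cup\{x\}}^{S-y}(y\mapsto x)w&\text{if }y\in A.
\end{cases}
\end{equation}
Let $V^{\leq m}$ be the submodule generated in degrees at most $m$. By (\ref{TRANS}) it is stable under the maps $t_y$. Put $P=M(H_0(V)(m))$, and consider the surjection $f\colon P\to V^{\leq m}/V^{\leq m-1}$. Define $t_y$ on $P$ by (\ref{TRANS}), omitting the term that contains $t_yw$. Then $f$ commutes with $t_y$.

On $P_S$, the operator $\Theta=\sum_{y\in S}\iota_yt_y$ is the scalar $(n-m)(2g-3+n)$ plus an operator which acts on each summand by a sum of $m(n-m)$ transpositions. Choose a permutation-invariant norm on $P_S$ that is the sum of norms on the summands. The second operator then has norm at most $m(n-m)$. Since $2g-3+n>m$, the operator $\Theta$ is injective.

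The map $f$ is injective in degrees at most $m$. Suppose that it is injective in degree $n-1\geq m$, and that $f(v)=0$ with $v\in P_S$. Then $t_yv=0$ for all $y$. So $\Theta v=0$, and $v=0$. By induction $f$ is an isomorphism. Thus each $V^{\leq m}/V^{\leq m-1}$ is free, hence projective, and $V$ is the direct sum of these modules.
\end{proof}

\subsection{Proof of Theorem \ref{GEN}}

Capping a boundary component with a marked disk gives a central extension
$$1\to\mathbb Z\to\PMod^n_{g,r+1}\to\PMod^{n+1}_{g,r}\to1,$$
natural in the first $n$ points \cite[Section 3.6]{FM}. Its Gysin sequence involves the FI-modules $V^*_{g,r+1}$ and the shifted FI-modules $\mathbf n\mapsto V^*_{g,r}(n+1)$. The latter are free, with generators
$$\widehat W^i_{g,r}(n)=W^i_{g,r}(n)\oplus\operatorname{Res}^{S_{n+1}}_{S_n}W^i_{g,r}(n+1).$$
On sets of bounded size, the Gysin sequence is an exact complex of projectives. It is bounded, because the groups have finite rational cohomological dimension. So it splits, and applying $H_0$ gives an exact sequence
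\begin{equation}\label{GYSIN}
\widehat W^{i-2}_{g,r}(n)\to\widehat W^i_{g,r}(n)\to W^i_{g,r+1}(n)\to\widehat W^{i-1}_{g,r}(n).
\end{equation}

\noindent{\bf Upper bounds.} The conditions (\ref{ADM}) are preserved when a box is removed from $\lambda$, and when $i$ increases. So if they hold for $W^i_{g,r}$, they hold for $\widehat W^i_{g,r}$. By (\ref{GYSIN}) they pass from $r$ to $r+1$, which settles all $r\geq1$. For $r=0$, the sequence (\ref{GYSIN}) shows that every constituent of $W^i_{g,0}(n)$ occurs in $W^i_{g,1}(n)$ or in $\widehat W^{i-2}_{g,0}(n)$. Induction on $i$ finishes this case.\medskip

\noindent{\bf Lower bounds.} Let $r\geq1$. Glue a sphere with $r+1$ holes to $\Sigma_{g,1}$, and then cap $r-1$ of the holes. This gives homomorphisms
$$\PMod^\bullet_{g,1}\to\PMod^\bullet_{g,r}\to\PMod^\bullet_{g,1}$$
whose composite is an isomorphism. So $W^i_{g,1}$ is a direct summand of $W^i_{g,r}$, and (a), (b) and (c) hold.

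Let $r=0$. The case $i=0$ is trivial, so assume that $i\geq1$. In each of (a), (b) and (c), Table 1 shows that $n=D(g,i)$ exceeds $D(g,i-1)$. By the upper bounds,
$$\widehat W^{i-2}_{g,0}(n)=\widehat W^{i-1}_{g,0}(n)=0\qquad\text{and}\qquad W^i_{g,0}(n+1)=0.$$
Hence (\ref{GYSIN}) gives $W^i_{g,0}(n)\cong W^i_{g,1}(n)$, and the proof is complete.\qed

\end{document}
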